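# The scaling exponent of the quantum approximate optimization algorithm on constraint satisfaction problems of large arity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, to leading order in the arity $k$, the exponent of the success probability of the quantum approximate optimization algorithm (QAOA) on a wide class of random boolean constraint satisfaction problems. If the Fourier weight of the constraint is concentrated at degree $\alpha k$, the best one-layer QAOA beats random guessing by a factor $\exp[(1+o(1))\,n\ln^2k/(4\alpha k)]$. This covers $k$-SAT, NAE-SAT, XOR-SAT and random truth tables. The factor is attained on typical instances, with uniformly random angles. For constraints with a bounded number of false rows, such as $k$-SAT and NAE-SAT, we prove that no fixed number of layers improves the leading term, whatever the angles and the mixers.

## I. Introduction

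The quantum approximate optimization algorithm (QAOA) [1, 2] can be used as an exact solver: one runs a shallow circuit and measures until a solution appears. On hard random constraint satisfaction problems (CSPs) each run succeeds with exponentially small probability, so the quantity of interest is the exponent. Hogg [3] evaluated it numerically for a one-step algorithm on random $k$-SAT. Boulebnane and Montanaro [4] described it at any depth by a fixed-point equation, proved when $k$ is a power of 2 and the cost angles are small.

Boulebnane, Ciudad-Alañón, Mineh, Montanaro and Vaishnav [5] moved to CSPs given by an arbitrary truth table. They computed the average success probability of one layer in time polynomial in $n$ and $k$, fitted exponents at small sizes, and found $k$-SAT to be the hardest problem tested. They asked for an analytic treatment of the exponents, for methods that reach larger $k$, and whether their ranking of problems survives at greater depth. They also noted that an average success probability only bounds the running time from below.

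Here we address these points for large $k$. Write the optimal average success probability of $p$-layer QAOA as $e^{s_pn}$ times that of a random guess. We let $n\to\infty$ first and then $k\to\infty$, at densities of the order of the satisfiability threshold, and take at most half the rows of the table to be false. Our main results are the following.

1. **A closed form at one layer (Theorem 1).** If the Fourier weight of the truth table is concentrated at degree $\alpha k$, then
$$s_1=(1+o(1))\,\frac{\ln^2k}{4\alpha k}.$$
Here $\alpha=1/2$ for $k$-SAT, NAE-SAT and random tables, and $\alpha=1$ for XOR-SAT.

2. **A running time guarantee (Theorem 2).** Uniformly random angles attain this gain on typical instances. In particular, one layer solves random $k$-SAT at the threshold in an expected $2^n\exp[-(1-o(1))\,n\ln^2k/(2k)]$ runs.

3. **Every fixed depth (Theorem 3).** For tables with a bounded number of false rows, and every fixed $p\ge1$,
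$$s_p=\frac{\ln^2k}{2k}-\Theta\!\left(\frac{\ln k\,\ln\ln k}{k}\right).$$
The upper bound holds for all angles and for arbitrary instance-independent mixers.

The lower bound exploits the ball of unusually good assignments around a solution, which also drives the classical algorithm of Lincoln and Yedidia [6]. We separate cost levels by averaging over the cost angle, as Montanaro and Zhou did for symmetric problems [7]; random angles are studied in general in [8]. The link between a ball and a large Fourier $\ell_1$ norm appears in [9]. Our new ingredient is a bounded function of the cost that keeps the ball and cancels the rest of the cube.

The bound at depth $p$ starts from the path integral of [4, 5]. It groups the points of a path into clusters and applies a high-order form of the hybrid argument [10]. It needs no saddle-point analysis, and so no restriction on the angles.

## II. Background

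### A. Constraint satisfaction problems

**Definition 1 (Random instance).** Let $V:\{0,1\}^k\to\{0,1\}$ be the indicator of the false rows of a truth table. Let $\mu=\mathbf EV$ and $\sigma^2=\mu(1-\mu)$. A random clause is a uniform pair $a=(I,\nu)\in[n]^k\times\{0,1\}^k$, and $V_a(y)=V(y_I\oplus\nu)$ indicates that $y\in\{0,1\}^n$ violates it. An instance has $m$ independent clauses and cost $C(y)=\sum_aV_a(y)$. Either $m=\lfloor rn\rfloor$ or $m\sim\mathrm{Poisson}(rn)$.

These are the two models of [5]. Throughout we assume
$$0<\mu\le 1/2,\qquad c_0\le r\mu\le c_1,$$
for positive constants $c_0,c_1$ independent of $k$. We abbreviate $L=\ln k$ and $N=n/k$. The notation $o(1)$ refers to $k\to\infty$, and $n$ is large in terms of $k$.

Let $\chi_D(y)=(-1)^{\sum_{i\in D}y_i}$, and write Fourier expansions as $g=\sum_D\hat g(D)\chi_D$. For $j,J\ge1$ define
$$W_j=\sigma^{-2}\sum_{|S|=j}\hat V(S)^2,\qquad R_u=\sum_{j\ge1}W_j\Big(1-\frac{2u}{n}\Big)^j,\qquad Z_J=\sum_{u=0}^n\binom nuR_u^{2J}.\tag{1}$$
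The $W_j$ sum to 1, and $Z_J\ge1$. The function $R(z)=R_{|z|}$ is a convex combination of characters of $\{0,1\}^n$, and hence so are its powers.

**Definition 2 (Concentrated family).** A sequence of truth tables, one for each $k$, is *concentrated at* $\alpha\in(0,1]$ if for every $\varepsilon>0$ there is $\zeta>0$ such that $\sum_{|j-\alpha k|>\varepsilon k}W_j\le e^{-\zeta k}$ for all large $k$.

Examples are verified in the Appendix.

### B. The Quantum Approximate Optimization Algorithm

The $p$-layer state is
$$|\Psi\rangle=U_pe^{-i\gamma_pC/2}\cdots U_1e^{-i\gamma_1C/2}|+\rangle^{\otimes n},\qquad U_t=e^{-i\beta_t\sum_jX_j/2}.$$
Its success probability is $p_{\rm succ}=\sum_{x:C(x)=0}|\langle x|\Psi\rangle|^2$. A random guess succeeds with average probability $p_{\rm rand}=(1-\mu)^m$ for fixed $m$, and $p_{\rm rand}=e^{-r\mu n}$ in the Poisson model.

**Definition 3 (Gain).** Let $\mathbf E^x$ denote expectation in the *planted* model, in which the instance is conditioned on $C(x)=0$. The gain is
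$$\mathcal G=\frac{\mathbf E\,p_{\rm succ}}{p_{\rm rand}}=\sum_x\mathbf E^x|\langle x|\Psi\rangle|^2 .\tag{2}$$
We write $s_p$ for the $\liminf$ or the $\limsup$, as $n\to\infty$, of $n^{-1}\ln\sup_{\gamma,\beta}\mathcal G$. Every statement about $s_p$ holds for both.

If $\mathcal G_m$ is the gain with exactly $m$ clauses, the Poisson model has
$$\mathcal G=\mathbf E_{m\sim\mathrm{Poisson}((1-\mu)rn)}\,\mathcal G_m.\tag{3}$$
The mixers commute with bit flips, so all $x$ contribute equally to (2).

### C. Analysis of QAOA

In this subsection and in Section III, $m$ is fixed and the planted solution is $0$. Let $\mathsf R$ be the matrix with entries $R(y\oplus y')$.

**Lemma 1 (Moments of one planted clause).** The mean of $V_a(y)$ under $\mathbf E^0$ is $q(y)=\mu(1-R(y))$. The covariance matrix $\mathsf M$ of $(V_a(y))_y$ under $\mathbf E^0$ satisfies $\mathsf M\preceq\mu\mathsf R$.

*Proof.* For an unconditioned clause, averaging over $\nu$ and then $I$ gives $\mathrm{Cov}(V_a(y),V_a(y'))=\sigma^2R(y\oplus y')$. The planted clause has density $(1-V_a(0))/(1-\mu)$, which gives $q(y)$. This density is at most $1/(1-\mu)$, so planting multiplies the variance of any linear combination by at most $1/(1-\mu)$. ∎

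We will expand functions of the cost in the biased Fourier basis [11]. For $F:\{0,\dots,m\}\to\mathbb C$, define polynomials $F_j(q)$ by
$$F(v_1+\dots+v_m)=\sum_{A\subseteq[m]}F_{|A|}(q)\prod_{a\in A}(v_a-q),\qquad v\in\{0,1\}^m.\tag{4}$$
Orthogonality and re-expansion give
$$\|F\|_q^2:=\mathbf E|F(\mathrm{Bin}(m,q))|^2=\sum_j\binom mj(q(1-q))^j|F_j(q)|^2,\tag{5}$$
$$F_j(q+\delta)=\sum_l\binom{m-j}lF_{j+l}(q)\,\delta^l.\tag{6}$$
We use (6) together with
$$\binom mj\binom{m-j}l^2=\binom m{j+l}\binom{j+l}j\binom{m-j}l\le\binom m{j+l}\frac{2^{j+l}m^l}{l!}.\tag{7}$$
Let $Y=\{y:|R(y)|\le1/2\}$. For $q\in[\mu/2,3\mu/2]$, and so for $q=q(y)$ with $y\in Y$,
$$\mu/3\le q(1-q)\le3\sigma^2.\tag{8}$$

**Lemma 2 (Second moment by orders).** For a vector $g$ put $g_j(y)=g(y)F_j(q(y))$. Then
$$\mathbf E^0\Big|\sum_yg(y)F(C(y))\Big|^2=\sum_jM_j,\qquad M_j=\binom mj\,g_j^\dagger\,\mathsf M^{\circ j}g_j,$$
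where $\circ$ denotes the entrywise power. If $g$ is supported on $Y$, then
$$\sum_{j\ge2J}M_j\le9^JZ_J\sum_y|g(y)|^2\|F\|_{q(y)}^2.$$

*Proof.* Insert (4) with $q=q(y)$. Terms with different $A$ are orthogonal, which gives the identity.

Let $\mathsf K$ be the correlation matrix of $\mathsf M$ restricted to $Y$. Entrywise powers preserve the order of positive semidefinite matrices. So Lemma 1 and (8) give $\|\mathsf K^{\circ2J}\|\le3^{2J}\|\mathsf R^{\circ2J}\|=9^JZ_J$. Entrywise multiplication by a correlation matrix does not increase the norm of a positive semidefinite matrix. Hence $\|\mathsf K^{\circ j}\|\le9^JZ_J$ for every $j\ge2J$. Now sum over $j$ using (5). ∎

## III. Bounding one-layer success probabilities

This section gives two bounds at finite $n$ and $k$, in terms of the quantities (1). Put $g_\beta(y)=\langle0|e^{-i\beta\sum_jX_j/2}|y\rangle$. This is a unit vector that depends only on $|y|$, and
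$$\sum_yg_\beta(y)\chi_D(y)=e^{-i\beta(n-2|D|)/2}.\tag{9}$$

### A. Upper bound for all angles

**Proposition 1 (Upper bound at one layer).** There is an absolute constant $K$ such that, for $p=1$, all angles and every integer $J\ge1$,
$$\mathcal G_m\le K^J(1+\mu m/J)^J\,Z_J.$$

*Proof.* We have $\mathcal G_m=\mathbf E^0|\sum_yg_\beta(y)F(C(y))|^2$ with $F(C)=e^{-i\gamma C/2}$. By Cauchy–Schwarz, the part of the sum outside $Y$ has squared modulus at most $|Y^c|\le4^JZ_J$. We apply Lemma 2 to $g=g_\beta\mathbf 1_Y$. The orders $j\ge2J$ contribute at most $9^JZ_J$.

Fix $j<2J$ and let $\Xi(t)=\big(\binom mj\mu^j\big)^{1/2}F_j(\mu(1-t))$. Since $\mathsf M^{\circ j}\preceq\mu^j\mathsf R^{\circ j}$ and $R^j$ is a convex combination of characters,
$$\sqrt{M_j}\le\max_D\Big|\sum_yg_\beta(y)\chi_D(y)\,\mathbf 1_Y(y)\,\Xi(R(y))\Big|.$$
For $|t|\le1/2$ and $l\le J$, equations (5)–(8) give
$$\Big|\frac{\Xi^{(l)}(t)}{l!}\Big|^2\le\frac{6^{j+l}(\mu m)^l}{l!}\le6^{3J}e^J(1+\mu m/J)^J=:\Theta^2.$$
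Let $\Xi_0$ be the Taylor polynomial of $\Xi$ at $0$ of degree $J-1$. For all $|t|\le1$,
$$\big|\mathbf 1[|t|\le1/2]\,\Xi(t)-\Xi_0(t)\big|\le J2^J\Theta|t|^J.$$
For $|t|\le1/2$ this is Taylor's theorem, and otherwise it follows from $|\Xi_0|\le J\Theta$.

By (9), each monomial of $\Xi_0(R(y))$ contributes at most $\Theta$ to the sum over $y$. By Cauchy–Schwarz, the error contributes at most $J2^J\Theta\sqrt{Z_J}$. Squaring and summing over $j<2J$ completes the proof. ∎

### B. Lower bound for typical instances

The next proposition says that one layer gains the volume of a Hamming sphere around the solution, provided the cost on that sphere is noticeably lowered.

**Proposition 2 (Lower bound with random angles).** Given $c_0,c_1>0$ and $\Lambda\ge1$, there is $K$ with the following property. Suppose that $c_0n\le\mu m\le c_1n$, and that the integers $J\ge 1$ and $w$ satisfy
$$\ln n\le J\le\frac nK,\qquad Z_J\le\Lambda^J,\qquad R_w\ge\Big(K\,\frac Jn\ln\frac nJ\Big)^{1/2},\qquad\binom nw\ge K^{2J}.$$
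Let $p=1$, and let $\gamma\in[0,4\pi)$ and $\beta\in[0,2\pi)$ be uniform. With probability at least $1-4e^{-J}$ over the planted instance,
$$\mathbf E_{\gamma,\beta}|\langle0|\Psi\rangle|^2\ge2^{-n}K^{-J}\binom nw.$$

*Proof.* Implied constants depend only on $c_0,c_1,\Lambda$, and $K$ is taken large in terms of them.

*Step 1: a filter on the cost.* Let $F^0$ be the indicator of $C\le\mu m(1-R_w/2)$. The Chernoff bound gives
$$\|F^0\|_\mu^2\le\tau:=e^{-\mu mR_w^2/8}\le(J/n)^{c_0KJ/8}\le e^{-J}.$$
Let $P$ be the part of the expansion (4) of $F^0$ at $q=\mu$ with $|A|<4J$, and set $F=F^0-P$. Then $F_j(\mu)=0$ for $j<4J$, and $\|F\|_\mu,\|P\|_\mu\le\sqrt\tau$.

Put $K_1=2+4c_1$ and suppose $C\le K_1n$. We have $\sum_a|v_a-\mu|\le C+\mu m$ and $\binom mj\ge(m/j)^j$. So by (5), the part of $P(C)$ of order $j$ has modulus at most
$$\sqrt\tau\,\binom mj^{-1/2}\sigma^{-j}\,\frac{(C+\mu m)^j}{j!}\le\sqrt\tau\,\big(O(n/j)\big)^{j/2}.$$
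Summing over $j<4J$ gives $|P(C)|\le4J\sqrt\tau\,(O(n/J))^{2J}\le1/4$.

Since $q(y)\le2\mu$, we have $\mathbf E^0e^{C(y)}\le e^{4c_1n}$. By a union bound, $\max_yC(y)\le K_1n$ except with probability $e^{-n}\le e^{-J}$.

*Step 2: the filter on each sphere.* Define
$$b_u=\binom nu^{-1/2}\sum_{|y|=u}F(C(y)).$$
If $|y|=w$, then $C(y)$ is binomial with mean $\mu m(1-R_w)$. Bernstein's inequality shows that $F^0(C(y))=0$ with probability at most $\tau$. Except with probability $2\tau$, at least half of this sphere therefore has $F^0=1$. Together with Step 1, this gives
$$b_w\ge\tfrac14\binom nw^{1/2}.\tag{10}$$

Call $u$ *far* if $3J\le u\le n-3J$, and fix such a $u$. From $\binom nuR_u^{2J}\le\Lambda^J$ and $\binom nu\ge(n/3J)^{3J}$ we get
$$R_u^2\le\Lambda(3J/n)^3\le J^2/n^2.$$
So this sphere lies in $Y$, and $w$ is not far. Put $q=\mu(1-R_u)$ and
$$\lambda=m(q-\mu)^2/\sigma^2\le2c_1nR_u^2\le J/2.$$
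Suppose that $\|\tilde F\|_\mu\le1$ and that $\tilde F_{j+l}(\mu)=0$ for $l<l_0$. Applying Cauchy–Schwarz to (6), and using (5), (7) and (8), gives
$$\binom mj(q(1-q))^j|\tilde F_j(q)|^2\le6^j\sum_{l\ge l_0}\frac{(2\lambda)^l}{l!}.\tag{11}$$

We apply Lemma 2 to the normalized indicator of the sphere. Taking $\tilde F=P$ and $l_0=0$ in (11), and summing over $j<4J$, gives $\|P\|_q\le e^{O(J)}$. Thus $\|F\|_q\le e^{O(J)}$, and the orders $j\ge2J$ contribute $e^{O(J)}$.

For $j<2J$, take $\tilde F=F$ and $l_0=2J$. The entries of $\mathsf M$ on the sphere have modulus at most $q(1-q)$, so
$$M_j\le2\cdot6^j\binom nu\Big(\frac{e\lambda}J\Big)^{2J}\le e^{O(J)}\binom nuR_u^{2J}\Big(\frac{n^2R_u^2}{J^2}\Big)^J\le e^{O(J)}.$$
Hence $\mathbf E^0b_u^2\le e^{O(J)}$. Since $n\le e^J$, Markov's inequality shows that, except with probability $e^{-J}$,
$$\sum_{u\text{ far}}b_u^2\le e^{O(J)}.\tag{12}$$
From now on we fix an instance outside the three exceptional events.

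*Step 3: the average over $\beta$.* Let $\mathcal A(\beta)=\sum_yg_\beta(y)F(C(y))$. Since $g_\beta$ is constant on spheres, we may replace $F(C(y))$ by its average $\varphi(y)$ over the sphere of radius $|y|$. By (12), the far spheres contribute at most $e^{O(J)}$ to $\mathcal A$.

Let $G(D)=\sum_{|y|\text{ not far}}\varphi(y)\chi_D(y)$, where $D$ is a uniform subset of $[n]$. Then $\|G\|_2\ge b_w$. Separating small and large weights gives $G=G_0+(-1)^{|D|}G_1$, where $G_0,G_1$ have degree less than $3J$ and $\|G\|_2^2=\|G_0\|_2^2+\|G_1\|_2^2$.

Bonami's lemma [11] states that a real polynomial of degree $d$ on the cube has $\|\cdot\|_4\le3^{d/2}\|\cdot\|_2$. So $\|G\|_4^2\le2\cdot27^J\|G\|_2^2$, and Hölder's inequality gives
$$\|G\|_1\ge\frac{\|G\|_2^3}{\|G\|_4^2}\ge\frac{b_w}{2\cdot27^J}.$$
By (9), the spheres that are not far contribute $\mathbf E_D[e^{-i\beta(n-2|D|)/2}G(D)]$ to $\mathcal A$. As $G$ depends only on $|D|$, the mean square of this expression over $\beta$ is at least $\|G\|_1^2/(n+1)$. With (10) and $\binom nw\ge K^{2J}$, we obtain
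$$\mathbf E_\beta|\mathcal A(\beta)|^2\ge e^{-O(J)}\binom nw.$$

*Step 4: the average over $\gamma$.* Put $\mathcal A_h=\sum_{y:C(y)=h}g_\beta(y)$. Then $2^{n/2}\langle0|\Psi\rangle=\sum_he^{-i\gamma h/2}\mathcal A_h$, so
$$2^n\,\mathbf E_\gamma|\langle0|\Psi\rangle|^2=\sum_h|\mathcal A_h|^2.$$
On the other hand, $\mathcal A=\sum_{h\le K_1n}F(h)\mathcal A_h$ with $|F(h)|\le5/4$. By Cauchy–Schwarz, $\sum_h|\mathcal A_h|^2\ge|\mathcal A|^2/O(n)$. Step 3 now gives the claim. ∎

## IV. General formulae for QAOA scaling exponents

### A. Concentrated truth tables

For a concentrated family the two bounds of Section III meet. Write $\bar u=\min(u,n-u)$.

**Theorem 1 (Exponent at one layer).** For a family concentrated at $\alpha$, in either model,
$$s_1=(1+o(1))\,\frac{\ln^2k}{4\alpha k}.$$

*Proof.* Fix $0<\varepsilon<\alpha$, and set $d=(\alpha-\varepsilon)k$ and $J=\lceil nL/(4d)\rceil$. Definition 2 gives $|R_u|\le e^{-2d\bar u/n}+e^{-\zeta k}$. Hence, for large $k$,
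$$Z_J\le4^J\big(2(1+1/k)^n+2^ne^{-2\zeta kJ}\big)\le5^J.$$
Proposition 1 now gives
$$\ln\mathcal G\le J(L+O(1))=(1+o(1))\frac{nL^2}{4(\alpha-\varepsilon)k}.$$
In the Poisson model this follows from (3) and the bound $\mathbf Em^J\le(\mathbf Em+J)^J$.

For the lower bound take $w=\lfloor(1-\varepsilon)nL/(4(\alpha+\varepsilon)k)\rfloor$. Then
$$R_w\ge\tfrac12(1-2w/n)^{(\alpha+\varepsilon)k}=k^{-(1-\varepsilon)/2-o(1)},$$
while $(J/n)\ln(n/J)=O(L^2/k)$. Moreover,
$$\ln\binom nw\ge w\ln\frac nw=(1-\varepsilon-o(1))\frac{nL^2}{4(\alpha+\varepsilon)k}.$$
So Proposition 2 applies for large $k$, after adjusting $c_0,c_1$ by constant factors. Its loss $K^J=e^{O(NL)}$ is of lower order. In the Poisson model we apply it to each $m\in[rn/4,2rn]$ in (3). The supremum over angles is at least the average, and $\varepsilon$ is arbitrary. ∎

The failure probability in Proposition 2 is small enough to pass from planted to unplanted instances, by the first-moment argument also used in [6, 13].

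**Theorem 2 (Typical instances).** Take a family concentrated at $\alpha$, let $m=\lfloor rn\rfloor$, fix $\varepsilon>0$, and let $k$ be large. With probability $1-e^{-\Omega(n)}$ over the instance, all but at most $e^{-nL/(8k)}\,2^n(1-\mu)^m$ solutions $x$ satisfy
$$\mathbf E_{\gamma,\beta}|\langle x|\Psi\rangle|^2\ge2^{-n}\exp\Big[(1-\varepsilon)\frac{n\ln^2k}{4\alpha k}\Big]$$
for one layer with uniform angles. For $k$-SAT with $r\ge2^k(\ln2-1/k)$, every solution satisfies this bound.

*Proof.* Use $J\ge nL/(4k)$ and $w$ from the previous proof, with a smaller $\varepsilon$. By Proposition 2, the expected number of solutions violating the bound is at most $4e^{-J}2^n(1-\mu)^m$. Markov's inequality gives the first claim. In the stated range for $k$-SAT we have $2^n(1-\mu)^m\le e^{n/k+1}$, so the number of exceptions is less than one. ∎

Here $2^n(1-\mu)^m$ is the expected number of solutions. The $k$-SAT threshold is $2^k\ln2-O(k)$ [12], which lies in the stated range.

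### B. Any fixed depth

We now allow any number of layers, and let $U_1,\dots,U_p$ be arbitrary unitaries that do not depend on the instance. We work in the Poisson model. A *path* is a tuple $\mathbf y=(y_t)_{-p\le t\le p}$ of $n$-bit strings. Define
$$\mathrm{amp}(y_0;y_1,\dots,y_p)=\langle y_0|U_p|y_p\rangle\cdots\langle y_2|U_1|y_1\rangle\,2^{-n/2},$$
$$\mathcal P(g)=\sum_{\mathbf y}\mathrm{amp}(y_0;y_1,\dots,y_p)\,\overline{\mathrm{amp}(y_0;y_{-1},\dots,y_{-p})}\;g(\mathbf y).$$
Put $\theta_{\pm t}=\pm\gamma_t/2$. Averaging (2) over the Poisson clauses gives $\mathcal G=\mathcal P(e^H)$, where
$$H(\mathbf y)=rn\,\mathbf E_a\Big[(1-V_a(y_0))\Big(\prod_{t\ne0}e^{-i\theta_tV_a(y_t)}-1\Big)\Big].\tag{13}$$

For a function of paths, let $\|g\|_*$ be the sum of the moduli of its Fourier coefficients. This norm is submultiplicative, and the indicator of an affine subspace has norm 1. Suppose that $g$ depends on some of the $y_t$ and is invariant under their common translation. Then $\|g\|_*$ is at most the sum of $|g|$ over the translation classes of those variables.

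**Lemma 3 (Phases that depend on the solution).** Let $\Phi$ and $\phi_t$, for $t\neq0$, be real functions on $\{0,1\}^n$ with $|\hat\phi_t|\le\hat\Phi$. For every $g$ and $J\ge1$,
$$\Big|\mathcal P\Big(g\,e^{i\sum_t\phi_t(y_0\oplus y_t)}\Big)\Big|\le\|g\|_*\Big[\sum_{j<J}\frac{(p\Phi(0))^j}{j!}+\frac{p^J}{J!}\Big(\sum_z\Phi(z)^{2J}\Big)^{1/2}\Big]^2.$$

*Proof.* By linearity we may take $g$ to be a character. Its factor in $y_0$ is a sign. Its other factors are products of Pauli $Z$ operators, which we absorb into the mixers. The left side is then at most $\sum_x|\langle x|\psi_x\rangle||\langle x|\psi'_x\rangle|$, where
$$\psi_x=U_pe^{i\phi_p(x\oplus\cdot)}\cdots U_1e^{i\phi_1(x\oplus\cdot)}|+\rangle^{\otimes n}$$
and $\psi_x'$ has the same form. It suffices to bound $(\sum_x|\langle x|\psi_x\rangle|^2)^{1/2}$ by the bracket.

Move the mixers to the left, so that $\psi_x=U\,\mathcal U_x|+\rangle^{\otimes n}$ with $U$ independent of $x$. Here $\mathcal U_x$ is a unitary evolution for time $p$. Its generator on $(t-1,t]$ is $\sum_D\chi_D(x)\hat\phi_t(D)Z_{D,t}$, where the unitaries $Z_{D,t}$ do not depend on $x$.

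Iterate Duhamel's formula $J$ times. The term of order $j<J$ is an integral, over a simplex of volume $p^j/j!$, of vectors
$$v_x=\sum_D\chi_D(x)\,v_D,\qquad\|v_D\|\le\widehat{\Phi^j}(D),$$
with $v_D$ independent of $x$. For these,
$$\Big(\sum_x|\langle x|U|v_x\rangle|^2\Big)^{1/2}\le\sum_D\|v_D\|\le\Phi(0)^j.$$
The remainder has the same form with $j=J$, except that $v_x$ is followed by a unitary depending on $x$. For it we use Parseval's identity:
$$\sum_x\|v_x\|^2=2^n\sum_D\|v_D\|^2\le\sum_z\Phi(z)^{2J}.$$
Minkowski's inequality completes the proof. ∎

Applied with phases of size $n$, this lemma would give twice the desired exponent. The factor 2 is recovered by showing that large phases also damp the path integral.

**Theorem 3 (Exponent at any fixed depth).** Fix $p\ge1$ and $f\ge1$. For truth tables with at most $f$ false rows, in either model,
$$\frac{L^2-3L\ln L-O(L)}{2k}\le s_p\le\frac{L^2-L\ln L+O(L)}{2k},\qquad L=\ln k.$$
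The implied constants depend only on $p,f,c_0,c_1$. The upper bound holds for arbitrary instance-independent unitaries $U_t$.

*Proof of the lower bound.* One layer suffices, since the other angles may be zero. For $|z|=u$, the probability that $V_a(z)=1$ given $V_a(0)=1$ is $\mu+(1-\mu)R_u$. It lies between $(1-u/n)^k$ and $fe^{-\bar u/N}$. Since also $\mu\le fe^{-\bar u/N}$, we get $|R_u|\le2fe^{-\bar u/N}$. Thus $Z_J\le(8f^2)^J$ for $J=\lceil NL/2\rceil$ and large $k$.

Take $w=\lfloor N(L/2-\ln L-K')\rfloor$ with $K'$ a large constant. Then $R_w\ge(1-o(1))e^{K'}L/\sqrt k$, so Proposition 2 applies as in Theorem 1. It gives $\ln\sup_{\gamma,\beta}\mathcal G\ge w(L-\ln L)-O(NL)$, as required. ∎

*Proof of the upper bound.* It suffices to treat the Poisson model. Indeed, by (3), $\mathcal G_m$ is at most $O(\sqrt m)$ times the Poisson gain with $(1-\mu)rn=m$.

Put $n'=r2^{-k}n\le c_1n$. Below, $K_0$ denotes constants that depend only on $p,f,c_1$. The constant $B\ge4p$ will be chosen in terms of them. The $O(\cdot)$ notation may depend on $B$, and $k$ is large.

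*Step 1: types and clusters.* Let $\mathrm{dist}(y,y')=\min(|y\oplus y'|,\,n-|y\oplus y'|)$, which satisfies the triangle inequality. Put $\Delta_\ell=B^\ell N$ and $\ell_*=\binom{2p+1}2$. The *type* of a path records, for each pair $s,t$, the string $y_s\oplus y_t$ if $\mathrm{dist}(y_s,y_t)\le\Delta_{\ell_*+1}$, and otherwise only that the distance is larger.

There are $e^{O(NL)}$ strings within distance $\Delta_{\ell_*+1}$ of $0$. So there are $e^{O(NL)}$ types $\omega$, and each indicator has $\|\mathbf 1_\omega\|_*\le e^{O(NL)}$. It remains to bound $\mathcal P(\mathbf 1_\omega e^H)$ for one type.

By the pigeonhole principle, there is $0\le\ell\le\ell_*$ such that no pair has distance in $(\Delta_\ell,\Delta_{\ell+1}]$. Being within distance $\Delta_\ell$ is then an equivalence relation on the indices $t$. We call its classes *clusters*. Choose a representative point $y_\kappa$ in each cluster $\kappa$, with $y_0$ representing the cluster $\kappa_0$ that contains $0$.

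For $t\in\kappa$ we have $y_t=y_\kappa\oplus e_t$, where $e_t$ is determined by $\omega$. There is a set $\mathcal E\subseteq[n]$ with $|\mathcal E|\le2p\Delta_\ell$ outside which each $e_t$ is a constant string.

Let $I^{\mathcal E}$ record which entries of $I$ lie in $\mathcal E$, together with their values. Given $I^{\mathcal E}$, the other entries are independent and uniform on $[n]\setminus\mathcal E$. Call $I$ *exceptional* if more than $2k/L$ of its entries lie in $\mathcal E$. Since $|\mathcal E|/n=O(1/k)$,
$$\Pr[I\text{ is exceptional}]\le(O(L)/k)^{2k/L}\le e^{-k}/k.\tag{14}$$

*Step 2: splitting the exponent.* On paths of type $\omega$ define
$$h_\kappa=\prod_{t\in\kappa}e^{-i\theta_tV_a(y_t)}-1\quad(\kappa\ne\kappa_0),\qquad h_{\kappa_0}=(1-V_a(y_0))\Big(\prod_{t\in\kappa_0\setminus\{0\}}e^{-i\theta_tV_a(y_t)}-1\Big).$$
Substituting $y_t=y_\kappa\oplus e_t$ gives $h_\kappa=h_{\kappa,I}((y_\kappa)_I\oplus\nu)$. The function $h_{\kappa,I}$ on $\{0,1\}^k$ depends on $I$ only through $I^{\mathcal E}$. It is supported on at most $2pf$ points, and $\mathrm{Re}\,h_{\kappa,I}=-|h_{\kappa,I}|^2/2$. Put
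$$Q=\frac{rn}2\sum_\kappa\mathbf E_a|h_\kappa|^2,\qquad Q'=Q+N,\qquad\eta_I=\max_{\kappa,v}|h_{\kappa,I}(v)|\le2.$$
These depend on the path only through its type. Bounding the maximum by a sum gives
$$n'\,\mathbf E_I\eta_I^2\le2Q.\tag{15}$$

The expression averaged in (13) equals
$$\big(1-V_a(y_0)+h_{\kappa_0}\big)\prod_{\kappa\ne\kappa_0}(1+h_\kappa)-\big(1-V_a(y_0)\big).$$
Expanding it gives, on paths of type $\omega$,
$$H=H_0+i\sum_{\kappa\ne\kappa_0}\phi_\kappa(y_0\oplus y_\kappa)+\sum_GG.\tag{16}$$
Here $H_0=rn\sum_\kappa\mathbf E_ah_\kappa$ is a constant with real part $-Q$, and
$$\phi_\kappa(y_0\oplus y_\kappa)=-rn\,\mathbf E_a[V_a(y_0)\,\mathrm{Im}\,h_\kappa].$$
There are at most $2^{2p+2}$ remaining terms $G$. Each comes either from $V_a(y_0)|h_\kappa|^2/2$ with $\kappa\neq\kappa_0$, or from a product containing at least two of the $h_\kappa$. So each has the form
$$G=\pm rn\,\mathbf E_a\prod_{\kappa\in\mathcal K}g_{\kappa,I}((y_\kappa)_I\oplus\nu),\qquad\prod_{\kappa\in\mathcal K}\max|g_{\kappa,I}|\le4^p\eta_I^2,$$
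for a set $\mathcal K$ of at least two clusters. Each $g_{\kappa,I}$ is determined by $I^{\mathcal E}$ and is supported on at most $2pf$ points. We use these formulae to define $G$ and $\phi_\kappa$ on all paths.

*Step 3: the terms $G$.* Fix $I$ and points $v_\kappa\in\{0,1\}^k$. The function $\mathbf E_\nu\prod_\kappa\mathbf 1[(y_\kappa)_I\oplus\nu=v_\kappa]$ is either zero or $2^{-k}$ times the indicator of an affine subspace. With (15), this gives
$$\|G\|_*\le K_0Q.\tag{17}$$

Let $\Delta$ be the largest distance between representatives of clusters in $\mathcal K$, attained by $\kappa$ and $\kappa'$. Let $\Omega$ be the set of paths with $\Delta>\Delta_{\ell+1}$. It contains every path of type $\omega$.

The product in $G$ vanishes unless $(y_\kappa\oplus y_{\kappa'})_I$ is one of at most $(2pf)^2$ strings determined by $I^{\mathcal E}$. On $\Omega$ we have $|\mathcal E|\le\Delta/2$, so $y_\kappa\oplus y_{\kappa'}$ has at least $\Delta/2$ zeros and $\Delta/2$ ones outside $\mathcal E$. Given a non-exceptional $I^{\mathcal E}$, each string therefore occurs with probability at most $(1-\Delta/2n)^{k/2}\le e^{-\Delta/(4N)}$. By (14), exceptional $I$ contribute at most $K_0Ne^{-k}$ to $|G|$. Using (15) again,
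$$|G|\le K_0Q'e^{-\Delta/(4N)}\quad\text{on }\Omega.\tag{18}$$
Put $\delta=2^{-2p-5}$ and choose $B$ so that $K_0e^{-B/4}\le\delta$. Then $|G|\le\delta Q'$ on $\Omega$.

Let $J'=\lceil8pNL\rceil$ and $T_G=\sum_{j<J'}G^j/j!$. The function
$$E_G=T_G+\mathbf 1_\Omega\,(e^G-T_G)$$
equals $e^G$ on paths of type $\omega$. We have $(K_0Q')^j/j!\le(K_0/\delta)^je^{\delta Q'}$, so (17) gives $\|T_G\|_*\le e^{\delta Q'+O(NL)}$.

By Taylor's theorem and (18), the second term of $E_G$ is bounded pointwise by $e^{2\delta Q'+O(NL)}k^{-2p\Delta}$. It is invariant under common translation of the representatives. Also, $2p\Delta$ is at least the sum of their distances to any one of them. So the sum of $k^{-2p\Delta}$ over translation classes is at most $(2(1+1/k)^n)^{2p}=e^{O(N)}$. Hence $\|E_G\|_*\le e^{2\delta Q'+O(NL)}$, and
$$g_\omega:=\mathbf 1_\omega\,e^{H_0}\prod_GE_G\quad\text{satisfies}\quad\|g_\omega\|_*\le e^{-3Q/4+O(NL)}.\tag{19}$$

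*Step 4: the phases.* Explicitly,
$$\phi_\kappa(z)=-n'\,\mathbf E_I\sum_{v:V(v)=1}\ \sum_{v'}\mathrm{Im}\,h_{\kappa,I}(v')\,\mathbf 1[z_I=v\oplus v'].$$
The Fourier coefficients of $\mathbf 1[z_I=v\oplus v']$ are bounded in modulus by those of $\mathbf 1[z_I=0]=\prod_j(1+(-1)^{z_{I_j}})/2$. Thus $|\hat\phi_\kappa|\le\hat\Phi$, where
$$\Phi(z)=2pf^2n'\,\mathbf E_I\big[\eta_I\,\mathbf 1[z_I=0]\big].$$
By (15) and Cauchy–Schwarz, $n'\,\mathbf E_I\eta_I=O(\sqrt{nQ'})$. Given a non-exceptional $I^{\mathcal E}$, the probability that $z_I=0$ is at most $e^{|\mathcal E|/N}e^{-(1-2/L)|z|/N}$, and $|\mathcal E|/N=O(1)$. Exceptional $I$ contribute $O(Ne^{-k})$ to $\Phi$. Therefore
$$\Phi(z)\le b\,e^{-(1-2/L)|z|/N},\qquad b=O(\sqrt{nQ'}).$$
For $J=\lceil NL/2\rceil$ this gives $\sum_z\Phi(z)^{2J}\le b^{2J}(1+e^2/k)^n$.

By (16), $\mathbf 1_\omega e^H=g_\omega e^{i\sum_\kappa\phi_\kappa}$. Lemma 3 and (19) now yield
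$$|\mathcal P(\mathbf 1_\omega e^H)|\le e^{-3Q/4+O(NL)}\max_{j\le J}\frac{(O(n))^j}{j!}\cdot\frac{Q'^{\,j}}{j!}.$$
Since $Q'^{\,j}/j!\le2^je^{Q'/2}$, the damping absorbs all the dependence on $Q$. The right side is at most $e^{O(NL)}(n/J)^J$. Summing over types,
$$\ln\mathcal G\le\tfrac12NL(L-\ln L)+O(NL).\qquad∎$$

**Remark 1 (Angles trained on the instance).** For fixed $m$ and the standard mixer, $p_{\rm succ}$ is a non-negative trigonometric polynomial in the angles with at most $((2m+1)(2n+1))^p$ terms. Each coefficient is bounded by its mean, so its maximum exceeds its mean by at most that polynomial factor (compare [8]). The upper bounds of Theorems 1 and 3 therefore persist when the angles are optimized separately for each instance.

## V. Comparison of problems and algorithms

### A. Relative difficulty of CSPs

Take $m=\lfloor rn\rfloor$ at the first-moment threshold $r=\ln2/|\ln(1-\mu)|$. Then $p_{\rm rand}=\Theta(2^{-n})$ for every table, so the gain alone ranks the problems. Theorems 1 and 3 give the following values.

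| Constraint | $\alpha$ | $\lim_k\ s_p\,k/\ln^2k$ | Depths covered |
|---|---|---|---|
| $k$-SAT, NAE-SAT, boundedly many false rows | $1/2$ | $1/2$ | every fixed $p$ |
| $2^{o(k)}$ false rows, or a random table | $1/2$ | $1/2$ | $p=1$ |
| Hamming weight not divisible by 3 | $3/4$ | $1/3$ | $p=1$ |
| XOR-SAT | $1$ | $1/4$ | $p=1$ |

In this normalization, XOR-SAT is harder than $k$-SAT for one-layer QAOA. Among tables with a vanishing fraction of false rows, however, the ranking suggested in [5] holds. Flipping a given input changes $V$ with probability at most $2\mu$, so $\sum_jjW_j\le k/(2(1-\mu))$. A concentrated family with $\mu\to0$ therefore has $\alpha\le1/2$, and $k$-SAT has the smallest leading-order gain among such families.

### B. Classical and quantum running times

On random $k$-SAT at the threshold, Vyas and Williams [13] showed that the PPZ algorithm takes time $2^{n(1-\Omega(\log k/k))}$. Lincoln and Yedidia [6] improved this to $2^{n(1-\Omega(\log^2k/k))}$. Theorem 2 shows that a single untrained QAOA layer reaches the latter order. Theorem 3 and Markov's inequality show that repeating QAOA at any fixed depth cannot exceed that order.

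We claim no quantum speedup, nor that these are the best classical bounds. A subexponential algorithm for 3-SAT has recently been reported; see the discussion in [14].

## VI. Conclusions

We have obtained the leading term of the one-layer QAOA exponent for all concentrated truth tables with at most half their rows false, and shown that it is achieved on typical instances. For $k$-SAT, NAE-SAT and all tables with boundedly many false rows, the same term is the exponent at every fixed depth.

The results are asymptotic in $k$ with $p$ fixed. They do not bear on the numerical evidence of [4], where $k=8$ and $p$ grows. It remains open how fast $p$ must grow with $k$ to change the leading term. It is also open whether Theorem 3 extends to tables with many false rows, and what happens for tables such as 1-in-$k$ SAT, in which most rows are false.

## Appendix: Examples of concentrated truth tables

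**Few false rows.** Suppose there are $f=2^{o(k)}$ false rows. Since $|\hat V(S)|\le\mu=f2^{-k}$, we have $W_j\le2f\binom kj2^{-k}$. Hoeffding's inequality gives concentration at $\alpha=1/2$. This includes $k$-SAT ($f=1$) and NAE-SAT ($f=2$).

**XOR-SAT.** Here $W_k=1$, so $\alpha=1$.

**Hamming weight modulo 3.** Let $V(v)=\frac13\big(1+2\,\mathrm{Re}\,e^{2\pi i|v|/3}\big)$, so that $\mu\to1/3$. The exponential factorizes over the coordinates, which gives $\hat V(S)^2\le(3/4)^{|S|}(1/4)^{k-|S|}$ for $S\ne\emptyset$. Thus $\alpha=3/4$.

**Random tables.** Let each row be false independently with a fixed probability $\rho\in(0,1/2)$. Then $\mu\to\rho$ almost surely, and $\mathbf E\hat V(S)^2\le2^{-k}$ for $S\ne\emptyset$. The expected sum of $\hat V(S)^2$ over non-empty $S$ with $||S|-k/2|>\varepsilon k$ is at most $2e^{-2\varepsilon^2k}$. By Markov's inequality and the Borel–Cantelli lemma, the family is almost surely concentrated at $1/2$.
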